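# Exact Structure Constant at the Yang-Lee Edge of the Hard Hexagon Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard hexagons at their Yang-Lee edge on cylinders of odd width $N$. We determine the exact large-$N$ amplitudes of the 1-point function and of the integrated 2-point and 3-point correlations of the density. We prove that two universal ratios of these amplitudes converge to the structure constant predicted by the $(A_4,A_1)$ minimal conformal field theory. The proof assumes neither conformal invariance nor the existence of a continuum limit.

---

In 1985 Cardy [1] identified the two-dimensional Yang-Lee edge singularity [2] with the non-unitary $(A_4,A_1)$ minimal conformal field theory (CFT). Besides exponents, this identification predicts a universal amplitude, the structure constant $C$, with $|C|=1.9113\ldots$.

Lattice tests of this prediction have been numerical. Wydro and McCabe [3] found $|C|=1.923(13)$ from Ising cylinders of width at most 8. Arguello Cruz and Tarnopolsky [4] recently found $1.9093$ and $1.9148$ from Ising chains of up to 100 sites.

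In the continuum, $C$ enters the small-volume expansion of the thermodynamic Bethe ansatz (TBA) [5]. Bajnok and Janik [6] proposed extracting it from that expansion, and Tateo [7] computed the expansion from a cubic oscillator. The closest work to ours is [8], which obtains $C$ analytically from the TBA energies of the ground state and the conformal vacuum, again with oscillator input. These works start from the equations of the continuum theory.

This article derives $C$ from a microscopic model, as a theorem. To our knowledge, it is the first proof that lattice observables at a Yang-Lee edge converge to Cardy's constant. We use two estimators. The first is built from the 3-point correlation itself. The second is a lattice counterpart of the ratio used in [8].

Write $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, $\gamma_1=\gamma(1/5)$ and $\gamma_2=\gamma(2/5)$. The CFT has one nontrivial primary field $\phi$, of weight $h=-1/5$, and [1]

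$$
\langle\phi\phi\rangle=|z_{12}|^{4/5},\qquad 
\langle\phi\phi\phi\rangle=C\,|z_{12}z_{23}z_{31}|^{2/5},\qquad 
C^2=-\frac{\gamma_1^3\gamma_2}{25}. \tag{1}
$$

Map these correlations to a cylinder of circumference $2\pi$ and integrate over all points but one. The integrals are continued analytically in $h$, as perturbation theory about the identity state requires. They equal $4\pi I_2$ and $24\pi^2CI_3$, where [9]

$$
I_2=\frac{\gamma(h)^2\gamma(1-2h)}{4}=-\frac{25\gamma_2}{\gamma_1^2},\qquad 
I_3=\frac{\gamma(h/2)^3\gamma(1-3h/2)}{48}=\frac{1875}{4\gamma_1^2\gamma_2^4}. \tag{2}
$$

Hard hexagons are particles of activity $z$ on the triangular lattice, with no two on adjacent sites [10]. Their Yang-Lee zeros have an edge at $z_d=-\tau^{-5}$, where $\tau=(1+\sqrt5)/2$ [11]. This edge is understood to lie in the same universality class as the Ising one [12].

Let $V(z)$ be the transfer matrix for a periodic row of odd length $N\ge5$. At $z_d$ its spectrum splits into two topological sectors. Lemma 1 below singles out an eigenvalue of largest modulus in each, $\Lambda_\phi$ and $\Lambda_I$, and both continue analytically in $z$. The standard finite-size analysis [13] associates them with $\phi$ and with the identity. Define

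$$
\kappa_n^{\phi}=(z\partial_z)^n\log\Lambda_\phi\big|_{z_d},\qquad 
\kappa_n^{I}=(z\partial_z)^n\log\Lambda_I\big|_{z_d}.
$$

These are the connected $n$-point density correlations per row in the two states, summed over the cylinder in the sense of perturbation theory.

Adjacent rows are $\sqrt3/2$ apart, so one row is a time step $\alpha=\sqrt3\,\pi/N$ on the cylinder of circumference $2\pi$. If $\log(z/z_d)$ couples to $\phi$ with strength $f$, conformal perturbation theory predicts

$$
\kappa_1^\phi-\kappa_1^I\simeq-\alpha fC,\qquad \kappa_2^I\simeq2\alpha f^2I_2,\qquad \kappa_3^I\simeq-6\alpha f^3CI_3 .
$$

Eliminating $f$ gives two lattice estimators,

$$
C(N)^2=\frac{2\alpha I_2^3}{9I_3^2}\,\frac{(\kappa_3^I)^2}{(\kappa_2^I)^3},\qquad 
\widetilde C(N)^2=\frac{2I_2}{\alpha}\,\frac{(\kappa_1^\phi-\kappa_1^I)^2}{\kappa_2^I}. \tag{3}
$$

The CFT serves only to motivate these definitions.

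**Theorem.** *Let $B=\Gamma(1/3)\Gamma(1/2)/\Gamma(5/6)$ and $\mu=(N/B)^{12/5}/(5\sqrt5)$. As $N\to\infty$ through odd values,*

$$
\kappa_1^\phi-\kappa_1^I\sim-2\gamma_1^2\gamma_2\,\alpha\mu,\qquad 
\kappa_2^I\sim5000\,\frac{\gamma_2^2}{\gamma_1}\,\alpha\mu^2,\qquad 
\kappa_3^I\sim562500\,\frac{\gamma_1}{\gamma_2^2}\,\alpha\mu^3. \tag{4}
$$

*Consequently $C(N)^2$ and $\widetilde C(N)^2$ both converge to $-\gamma_1^3\gamma_2/25$.*

The proof first identifies the two eigenvalues (Lemma 1) and controls their logarithmic derivatives (Lemma 2). It then reduces the cumulants to three Taylor coefficients at $z_d$ (Lemma 3), and evaluates those coefficients (Lemmas 4 and 5).

We begin with Baxter's commuting family. Put

$$
\lambda=\tfrac{3\pi}{5},\quad \eta=\tfrac{2\pi}5,\quad \omega=e^{i\eta},\quad \zeta=e^{i\pi/5},\quad 
s(u)=\sin u\prod_{n\ge1}(1-p^ne^{2iu})(1-p^ne^{-2iu}).
$$

Draw the triangular lattice as a square lattice with one diagonal bond in each face. A face has weight zero if both ends of one of its sides are occupied. Otherwise let $n'$ count its particles on the diagonal bond, and $n$ those on the other diagonal. For $(n,n')=(0,0),(1,0),(2,0),(0,1),(0,2)$ the weights are, respectively,

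$$
\frac{s(2\lambda+u)}{s(2\lambda)},\quad \frac{s(\lambda-u)}{s(\lambda)},\quad \frac{s(\lambda+u)}{s(\lambda)},\quad 
\frac{s(u)}{\sqrt{s(\lambda)s(2\lambda)}},\quad \frac{s(2\lambda-u)}{s(2\lambda)} .
$$

Set $u=3\pi/10-w$ and $x=e^{2iw}$. The row transfer matrices $T(w)$ commute, and they obey the Baxter-Pearce relation [14, 13]

$$
T(w-\tfrac\pi5)\,T(w+\tfrac\pi5)=\Big[\frac{s(\frac\pi{10}+w)s(\frac\pi{10}-w)}{s(\eta)^2}\Big]^N+\Big[\frac{s(w+\frac\pi2)}{s(\eta)}\Big]^NT(w). \tag{5}
$$

This relation comes from identities for a single column of two faces, and holds for either parity of $N$.

The matrix $T(3\pi/10)$ is the shift operator. At $w=\pi/10$ the last weight vanishes, and $[s(\pi/5)/s(\eta)]^NT(\pi/10)$ is similar to $V(z)$ with

$$
z=-\big[s(\pi/5)/s(\eta)\big]^5,\qquad \log(z/z_d)=-5\sqrt5\,p+O(p^2). \tag{6}
$$

For a joint eigenvalue $T(w)$ of the family, define

$$
t(x)=T(w)\Big[\frac{s(\eta)\,s(w+\frac\pi2)}{s(\frac\pi{10}+w)\,s(\frac\pi{10}-w)}\Big]^N .
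$$

Under $x\to px$, each face weight acquires a common factor times a phase whose exponent is proportional to $n-n'$. These phases cancel along a row, so $T$ has the same multiplier as $s(w+\pi/2)^N$. Together with (5), this gives

$$
t(\omega x)\,t(x/\omega)=1+t(x),\qquad t(px)=t(x). \tag{7}
$$

At $p=0$, equation (7) forces $t(0)=\tau$ or $t(0)=-1/\tau$. These values label the two sectors.

Now consider the six-vertex model with weights

$$
a=\frac{\cos(w-\eta/2)}{\sin\eta},\qquad b=\frac{\cos(w+\eta/2)}{\sin\eta},\qquad c=1,
$$

which are positive for $|w|<3\pi/10$. Let $T_S(w)$ be its Perron-Frobenius eigenvalue in the sector with $M=N/2-S$ down arrows. The transfer matrix becomes scalar in each sector as $\mathrm{Im}\,w\to\pm\infty$. Hence every eigenvalue in sector $S$, normalized as above, has $t(0)=t(\infty)=2\cos\eta S$.

**Lemma 1.** *At $p=0$, $T_{1/2}$ and $T_{3/2}$ are joint eigenvalues of the hard hexagon family, each of algebraic multiplicity one. At $w=\pi/10$ they have the largest modulus in the sectors $t(0)=\tau$ and $t(0)=-1/\tau$, respectively.*

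*Proof.* At $p=0$ the face weights are those of Pasquier's model for the adjacency matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, built on its eigenvalue $2\cos\lambda=-1/\tau$. This model and the six-vertex model have the same loop expansion on a torus, except for the weight of non-contractible loops [15].

Suppose there are $\ell$ such loops. They share a primitive homology class $(m_1,m_2)$, where $m_2$ is the winding across the rows. Since $N$ is odd, $\ell m_2$ is odd. The hard hexagon weight of these loops is

$$
\Big(2\cos\frac\pi5\Big)^\ell+\Big(2\cos\frac{3\pi}5\Big)^\ell=\sum_{j>0,\ j\text{ odd}}\binom{\ell}{(\ell+j)/2}\big(1-5\cdot\mathbf 1_{5|j}\big).
$$

In the six-vertex model the loops are freely oriented. Take $m_2>0$. A net orientation $j$ gives $2S=jm_2$, and gives a factor $\varpi^{jm_1}$ if arrows crossing a seam carry a twist $\varpi^{\pm1}$. Now $5\mid j$ exactly when $5$ divides both $jm_1$ and $jm_2$. So, for any product $T(w_1)\cdots T(w_r)$,

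$$
\mathrm{tr}_{\rm hex}=\sum_{S>0}\mathrm{tr}_{S,1}-\sum_{S>0,\ 5|2S}\ \sum_{\varpi^5=1}\mathrm{tr}_{S,\varpi}. \tag{8}
$$

The multiplicities of joint eigenvalues therefore obey the same identity.

Next, $T_S(w)$ is non-increasing in $S>0$ for $|w|<3\pi/10$. To see this, resolve each vertex into a crossing or one of two mirrors, as in [16], with the non-negative weights $(a+b-c)/2$, $(a-b+c)/2$ and $(b-a+c)/2$. On a cylinder with free ends, all strands are then oriented independently. If $k$ strands join the two ends, the only dependence on $S$ is a factor $\binom{k}{k/2+S}$, which is non-increasing. Letting the length tend to infinity proves the claim.

The trigonometric polynomials $T_{1/2},T_{3/2},T_{5/2}$ have different values of $t(0)$. Thus $T_{1/2}>T_{3/2}>T_{5/2}$ at generic $w$ in the interval. Every subtracted eigenvalue in (8) is bounded in modulus by $T_{5/2}$, so neither $T_{1/2}$ nor $T_{3/2}$ is cancelled. Each is simple in its own sector. It is absent from higher sectors by the strict inequalities, and $T_{3/2}$ is absent from $S=1/2$ by its value of $t(0)$.

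Finally, by (8) every hard hexagon eigenvalue occurs in an untwisted sector $S>0$, and those with $t(0)=-1/\tau$ have $S\ge3/2$. Monotonicity gives the last assertion. ∎

Being simple, these joint eigenvalues continue analytically in $p$. The branches $S=1/2$ and $S=3/2$ define $\Lambda_\phi$ and $\Lambda_I$. For either one, write

$$
t=\sum_{n\ge0}t_n(x)\,p^n,\qquad t_0(x)=\sum_{k\ge0}G_kx^k\quad\text{near }x=0 .
$$

Each $t_n$ is rational, with poles only at $0$, $\infty$ and $\zeta^{\pm1}$, the last two of order at most $N$. The hard hexagon point is the pole $x=\zeta$, so

$$
\log\Lambda=NR(p)+\log\big(1+\delta_1p+\delta_2p^2+\cdots\big)+\text{const},\qquad \delta_n=(t_n/t_0)(\zeta). \tag{9}
$$

Here $R=\log[s(\pi/5)^2s'(0)/s(\eta)^3]$ is analytic and depends neither on $N$ nor on the state.

We also need the Bethe ansatz for $T_S$. With $\vartheta_\beta(v)=2\arctan(\tanh v\cot\beta)$, it reads

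$$
T_S=\frac{a^NQ(w+\eta)+b^NQ(w-\eta)}{Q(w)},\qquad Q(w)=\prod_{j=1}^M\sin(w-iv_j), \tag{10}
$$

$$
Z(v_j)=j-\frac{M+1}2,\qquad 2\pi Z(v)=N\vartheta_{(\pi-\eta)/2}(v)+\sum_k\vartheta_\eta(v-v_k). \tag{11}
$$

We recall the Yang-Yang argument for this [17]. For $0<\eta\le\pi/2$, equations (11) describe the critical point of a strictly convex function. Its slope at infinity in a direction $(d_j)$ is at least $\eta(N-2M)\sum|d_j|$. So there is a unique real solution. It is ordered, symmetric under $v\to-v$, and continuous in $\eta$.

The Bethe vector is nonzero, because its norm is a nonzero multiple of the Hessian determinant [18]. It is the Perron-Frobenius vector at the free-fermion point $\eta=\pi/2$. By simplicity of that eigenvalue, it remains so down to $\eta=2\pi/5$. The symmetry of the roots gives $t_0(1/x)=t_0(x)$.

Put $L(x)=xt_0'(x)/t_0(x)$ and $\theta=\frac56\log x$, and define

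$$
L_0=x\partial_x\log\frac{\cosh\theta+\sqrt3/2}{\cosh\theta-\sqrt3/2}=-\frac5{\sqrt3}\,\frac{\sinh2\theta}{\cosh3\theta}.
$$

**Lemma 2.** *(a) All zeros of $t_0$ and $t_0'$ are real. For $S=1/2$, $G_1\ne0$. For $S=3/2$, $G_1=0$ and $G_2\neq0$.*

*(b) On the rays $\arg x=\pi/10$ and $\arg x=\pi/2$, we have $L/N\to L_0$. For large $N$, also $|L(x)|\ge c_0N\min(|x|,1/|x|)^2$ there, with $c_0>0$ independent of $N$.*

*Proof.* On the line $w=\pi/2+iy$, $y$ real, equation (10) makes $T_S$ a nonvanishing multiple of $\mathrm{Im}[a^NQ(w+\eta)]$. The phase of the bracket is odd and monotone in $y$, with limits $\pm(N\pi/2-S\eta)$. Hence the degree-$N$ polynomial $x^{N/2}T_S$ has $N$ distinct negative zeros if $S=1/2$, and $N-2$ if $S=3/2$. In both cases $-1$ is among them. For $S=3/2$ we have $t_0(0)<0<t_0(1)$, so the remaining two zeros are positive, say $x_0^{\pm1}$.

Thus $t_0$ has $N$ distinct zeros and two distinct poles, and the numerator of $t_0'/t_0$ has degree at most $N$. Rolle's theorem gives one zero of it between each pair of adjacent negative zeros of $t_0$. Symmetry gives another at $x=1$. For $S=1/2$ this accounts for all of them.

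For $S=3/2$, the order $x$ of (7) reads $G_0(\omega+\omega^{-1})G_1=G_1$, so $G_1=0$. This adds a zero at $x=0$ and, by symmetry, lowers the degree by one. Again all zeros are accounted for. Therefore

$$
L(x)=\text{const}\cdot\frac{x(x-1)}{(x-\zeta)(x-\bar\zeta)}\,F(x)\times
\begin{cases}1,&S=1/2,\\[2pt] \dfrac{x}{(x-x_0)(x-1/x_0)},&S=3/2.\end{cases} \tag{12}
$$

By interlacing, $F(x)=\sum_jr_j/(x+y_j)$ with all $r_j,y_j>0$. This proves (a).

For the limit, write $L/N$ as a sum over zeros and poles. The positive zeros contribute $O(1/N)$ off the real axis. The negative zeros contribute a sum bounded uniformly in $N$ on each closed subsector of $|\arg x|<\pi$. So $L/N$ has convergent subsequences, and each limit has the same poles and residues as $L_0$ in that sector.

Bounding $T_S(0)$ below by a diagonal matrix element gives $t_0(1)>8^N$. The factorization of $t_0$ then shows that $t_0\to\infty$ on a small disc near $x=1$, off the real axis. Differentiating (7) gives

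$$
L(\omega x)+L(x/\omega)=\frac{t_0(x)}{1+t_0(x)}\,L(x). \tag{13}
$$

Every limit therefore solves $d(\omega x)+d(x/\omega)=d(x)$, as does $L_0$. The difference between a limit and $L_0$ is holomorphic and bounded in each strip $|\mathrm{Im}\,\theta|\le\theta_0<5\pi/6$. It changes sign under $\theta\to\theta+i\pi$, so Liouville's theorem makes it zero.

For the lower bound, take $|x|\le1$ on either ray. All terms of $F(x)$ lie in one quadrant, so $|F(x)|\ge F(1)/\sqrt2\ge|F(i)|/2$. Also $|(x-x_0)(x-1/x_0)|$ is at most twice its value at $x=i$. Equation (12) then gives $|L(x)|\ge\text{const}\cdot|x|^2|L(i)|$, and $L_0(i)\ne0$. The case $|x|\ge1$ follows from $L(1/x)=-L(x)$ and reality. ∎

The next lemma is the main step. It solves the linearization of (7) at finite $N$ by a quadrature. The conserved Wronskian behind it is the familiar invariant 2-form of the five-term recurrence (7).

**Lemma 3.** *For $S=3/2$, $t_1\equiv0$. For $(S,k)=(1/2,1)$, $(3/2,2)$ and $(3/2,3)$,*

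$$
\delta_k=\frac{2\sqrt3}{5N}\,k\sin\frac{2\pi k}{5}\;\frac{G_k^2}{G_0^2}\,\big(1+o(1)\big), \tag{14}
$$

*with an additional error $O(N|G_3/G_2|)$ when $k=3$.*

*Proof.* Regard $t$ as a function of $x$ and $x'=p/x$, both small. It is holomorphic for $x\ne0$. By $t(px)=t(x)$, it is also holomorphic for $x'\ne0$. Hartogs' theorem gives $t=\sum_{i,j\ge0}c_{ij}x^ix'^j$, and $c_{k0}=c_{0k}=G_k$ because $t_0(1/x)=t_0(x)$. Hence

$$
t_n=\sum_ic_{in}x^{i-n}\quad(x\to0),\qquad t_n=\sum_jc_{nj}x^{n-j}\quad(x\to\infty). \tag{15}
$$

Suppose that $k\le3$ and that $\delta=t_k/t_0$ solves the same linear equation (13) as $L$. This is always so for $k=1$. Then

$$
\Omega(x)=\delta(x)L(\omega x)-L(x)\delta(\omega x)
$$

is invariant under $x\to\omega x$. We claim that it is constant.

The functions $\delta$ and $L$ have poles only at real points and at $\zeta^{\pm1}$. Any orbit $\{\omega^jx\}$ with $x\neq0$, other than that of $\zeta$, contains two adjacent points where both are regular. So $\Omega$ is regular on it.

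For the remaining orbit, use the pair $\zeta$, $\omega\zeta=\zeta^3$. Up to sign, $t(\zeta^3)$ is an eigenvalue of the shift operator, so it is a root of unity independent of $p$. Hence $\delta(\zeta^3)=0$, which cancels the simple pole of $L$ at $\zeta$.

Finally, (15) bounds $\Omega$ by $|x|^{-2}$ at $0$ and by $|x|^2$ at $\infty$. Since $\Omega$ is a function of $x^5$, it is constant.

Put $U=\delta/L=t_k/(xt_0')$. It has no poles off the real axis, it vanishes at $\zeta$, and

$$
U(x)-U(\omega x)=\frac{\Omega}{L(x)L(\omega x)}. \tag{16}
$$

Take first $S=3/2$ and $k=1$. Since $G_1=0$, letting $x\to0$ gives $\Omega=0$. Then $U$ is a function of $x^5$, so it has no real poles either, except possibly at $0$ and $\infty$. There its order is at most two. Thus $U$ is constant, and $U(\zeta)=0$ gives $t_1\equiv0$.

It follows that $c_{1j}=c_{i1}=0$ for $S=3/2$, and that $t_2/t_0$ and $t_3/t_0$ solve (13). In each of the three cases, inserting (15) and letting $x\to0$ gives

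$$
\Omega=k\,(\omega^k-\omega^{-k})\,G_k^2/G_0^2. \tag{17}
$$

For $k=3$ this uses $t_3=G_3x^{-3}+O(x^{-1})$. The possible term in $1/x$ cancels because $\omega^2=\omega^{-3}$.

Let $g(x)=x^5/(1+x^5)^2$. Integrate $Ug\,dx/x$ around the sector $\pi/10<\arg x<\pi/2$, whose opening is $2\pi/5$. The only pole is at $\zeta$. In the variable $\xi=\log(x/\zeta)$ we have $U\simeq-\delta_k\xi/N$ and $g\simeq-1/(25\xi^2)$, so the residue is $\delta_k/(25N)$.

The arcs at $0$ and $\infty$ contribute nothing for $k=1,2$, and $O(|G_3/G_2|)$ for $k=3$. Apart from that term, (16) gives the exact formula

$$
\delta_k=\frac{25N\,\Omega}{2\pi i}\int_{\arg x=\pi/10}\frac{g(x)}{L(x)L(\omega x)}\,\frac{dx}{x}. \tag{18}
$$

By Lemma 2(b), $N^2|g(x)/(L(x)L(\omega x))|$ is bounded by a constant times $\min(|x|,1/|x|)$. Dominated convergence allows us to replace $L$ by $NL_0$.

To evaluate the limiting integral, apply the same contour argument to $\delta=\cosh\theta$ and $L=L_0$, with $N$ replaced by $1$. Direct substitution gives $\Omega=5i/2$ and $\delta(\zeta)=\sqrt3/2$. Hence

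$$
\frac{25}{2\pi i}\int_{\arg x=\pi/10}\frac{g(x)}{L_0(x)L_0(\omega x)}\,\frac{dx}x=\frac{\sqrt3}{5i}.
$$

Together with (17) and (18), this proves (14). ∎

It remains to find the $G_k$. For $l=S-1/2$, consider the oscillator

$$
-\psi''+\big(r^3+l(l+1)r^{-2}\big)\psi=E\psi. \tag{19}
$$

We use the following facts from [19]. Let $y(r,E)\sim r^{-3/4}\exp(-\frac25r^{5/2})$ be the solution that decays on the positive axis. The solutions $y_{\pm1}=\omega^{\pm1/2}y(\omega^{\mp1}r,\omega^{\pm2}E)$ decay in the sectors $|\arg r\mp\eta|<\pi/5$. The Stokes multiplier $Y(E)=W[y_{-1},y_1]/2i=\sum Y_kE^k$ is entire.

Let $0<E_1<E_2<\cdots$ be the eigenvalues on $r>0$ with $\psi\sim r^{l+1}$, and let $D(E)=\prod(1-E/E_j)$. Then

$$
Y(E)D(E)=e^{i\eta S}D(\omega^2E)+e^{-i\eta S}D(\omega^{-2}E). \tag{20}
$$

Weyl's law gives $BE_j^{5/6}\sim5\pi j$.

**Lemma 4.** *With $\varepsilon=(B/5N)^{6/5}$, we have $\varepsilon^kG_k\to Y_k$ for every $k$.*

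*Proof.* Let $\mathcal N(v)=\#\{j:v_j<v\}-M/2$ and $K=\vartheta_\eta'/2\pi$. Then $K>0$, $\int K=1/5$, and

$$
Z=N\vartheta_{3\pi/10}/2\pi+K*\mathcal N .
$$

The function $Z$ is increasing, with limits $\pm(M/2+2S/5)$, so (11) gives $|Z-\mathcal N|\le1$. A Fourier transform shows that $\mathcal N_0=\pi^{-1}\arctan e^{5v/3}-1/4$ solves $\mathcal N_0=\vartheta_{3\pi/10}/2\pi+K*\mathcal N_0$. Subtracting the two equations gives $|\mathcal N-N\mathcal N_0|\le5/4$.

Order the numbers $e^{-2v_j}$ as $x_1<x_2<\cdots$. Uniformly in $j$ and $N$, we have shown that

$$
(N/\pi)\arctan x_j^{5/6}=j+O(1). \tag{21}
$$

Let $\chi(r)=-\pi^{-1}\arg(1-\omega^2r)$. This function increases strictly from $0$ to $1/5$ on $r>0$, and $\chi(r)=O(r)$. Subtracting (11) from $Z(\infty)$ gives

$$
\sum_k\chi(x_j/x_k)+O(Nx_j)=j-\tfrac12+\tfrac{2S}5. \tag{22}
$$

Pass to a subsequence along which every $x_j/\varepsilon$ converges, to $e_j\ge0$ say. By (21), $Be_j^{5/6}=5\pi j+O(1)$. Also $\varepsilon/x_k=O(k^{-6/5})$ for large $k$, uniformly in $N$, and $N\varepsilon\to0$.

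If exactly $J\ge1$ of the $e_j$ vanished, the $J$-th equation (22) would give $J-1/2<J/5$, which is false. So all $e_j$ are positive, and dominated convergence gives

$$
\sum_k\chi(e_j/e_k)=j-\tfrac12+\tfrac{2S}5 . \tag{23}
$$

The $E_j$ solve the same equations. Indeed, for $E>0$ the right side of (20) vanishes exactly when $\sum_k\chi(E/E_k)\in\mathbb Z-1/2+2S/5$. This sum increases from $0$ to $\infty$.

For $l=0$, $Y$ has no positive zero. At such a zero, $y_1$ would decay along both halves of the imaginary axis. Multiplying (19) by $\bar y_1$ and integrating along that axis would give $\mathrm{Re}\,E<0$. Every crossing is therefore an $E_j$, which proves (23) for $l=0$. The integers are continuous in $l\in[0,1]$, so (23) also holds for $l=1$.

We now use the monotonicity of these equations, as in [20]. We have $e_j/E_j\to1$. If $\sup_j e_j/E_j>1$, the supremum is attained at some $j$. Then $e_j/e_k\ge E_j/E_k$ for all $k$, strictly for large $k$, which contradicts (23). The same argument applies with $e$ and $E$ exchanged. Hence $e_j=E_j$.

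Thus $\Pi(x)=\prod(1-x/x_j)$ satisfies $\Pi(\varepsilon E)\to D(E)$ locally uniformly. Equation (10) reads

$$
t_0(x)=\Big[\frac{1+x}{(1-\zeta x)(1-\bar\zeta x)}\Big]^N\,
\frac{e^{i\eta S}(1+\bar\omega x)^N\Pi(\omega^2x)+e^{-i\eta S}(1+\omega x)^N\Pi(\omega^{-2}x)}{\Pi(x)} .
$$

Since $N\varepsilon\to0$, comparison with (20) gives $t_0(\varepsilon E)\to Y(E)$ uniformly near $E=0$. ∎

**Lemma 5.** *For $l=0$,*

$$
Y_1^2=16\pi\,5^{-12/5}\sin^3\!\tfrac{2\pi}5\;\gamma_1^2\gamma_2 .
$$

*For $l=1$,*

$$
Y_2^2=10^4\pi\,5^{-24/5}\sin^3\!\tfrac\pi5\;\frac{\gamma_2^2}{\gamma_1},\qquad 
Y_3^2=250000\,\pi\,5^{-36/5}\sin^3\!\tfrac\pi5\;\frac{\gamma_1}{\gamma_2^2}.
$$

*Proof.* Replace $E$ in (19) by $Er^{5\sigma-2}$, and let $H(\sigma)E$ be the first-order change of the Stokes multiplier. Up to a constant, $H$ is the integral of $r^{5\sigma-2}y_{-1}y_1$ at $E=0$, along a path that joins the two sectors and passes to the right of the origin. Since $y_{-1}y_1=O(r^{-3/2})$ at both ends, $H$ is analytic for $\mathrm{Re}\,\sigma<1/2$.

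For $0<\sigma<1/2$, the rotation argument behind (20) applies with $\omega^2$ replaced by $e^{2\pi i\sigma}$. Put $\nu=2S/5$ and $\rho=\frac25r^{5/2}$. The diagonal Green function at $E=0$ is $\frac25rI_\nu(\rho)K_\nu(\rho)$, in terms of modified Bessel functions. To first order, $D=1-\mathcal ZE$, where

$$
\mathcal Z=\int_0^\infty\tfrac25\,r^{5\sigma-1}I_\nu(\rho)K_\nu(\rho)\,dr
=\Big(\frac25\Big)^{2-2\sigma}\frac{\Gamma(\sigma)\Gamma(\nu+\sigma)\Gamma(\frac12-\sigma)}{4\sqrt\pi\,\Gamma(1+\nu-\sigma)} .
$$

Equation (20) then gives $H=4\mathcal Z\sin\pi\sigma\,\sin\pi(\nu+\sigma)$, that is,

$$
H(\sigma)=\frac{4\pi^2\,5^{2\sigma-2}\,\Gamma(1-2\sigma)}{\Gamma(1-\sigma)^2\,\Gamma(1-\sigma-\nu)\,\Gamma(1-\sigma+\nu)}. \tag{24}
$$

By analyticity, (24) holds for all $\sigma<1/2$. For $l=0$ we have $\nu=1/5$ and $Y_1=H(2/5)$.

For $l=1$, take $E$ small and make the Liouville transformation $r=\tilde r-E/\tilde r^2$ in the region $|\tilde r|\ge1$. It preserves Wronskians and the normalization at infinity, and hence preserves $Y$. The potential $r^3+2r^{-2}-E$ becomes

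$$
\tilde r^3+2\tilde r^{-2}-E^2\big(9\tilde r^{-3}-81\tilde r^{-8}\big)-E^3\big(5\tilde r^{-6}+108\tilde r^{-11}\big)+O(E^4\tilde r^{-9}).
$$

There is no term of order $E$, so first-order perturbation theory is exact through order $E^3$. With $\nu=3/5$, equation (24) gives $H(-\frac65)=\frac7{81}H(-\frac15)$ and $H(-\frac95)=\frac{13}{324}H(-\frac45)$. Therefore

$$
Y_2=9H(-\tfrac15)-81H(-\tfrac65)=2H(-\tfrac15),\qquad 
Y_3=5H(-\tfrac45)+108H(-\tfrac95)=\tfrac{28}3H(-\tfrac45).
$$

The reflection formula for $\Gamma$ puts these in the stated form. ∎

*Proof of the Theorem.* Insert Lemmas 4 and 5 into (14). Use $G_0=\tau$ or $-1/\tau$, and $\tau^{-2}\sin^4\frac{2\pi}5=\tau^2\sin^4\frac\pi5=\frac5{16}$. With $m=(N/B)^{12/5}$, we obtain

$$
\delta_1^\phi\sim2\gamma_1^2\gamma_2\,\alpha m,\qquad \delta_1^I=0,\qquad 
\delta_2^I\sim2500\,\frac{\gamma_2^2}{\gamma_1}\,\alpha m^2,\qquad 
\delta_3^I\sim-93750\,\frac{\gamma_1}{\gamma_2^2}\,\alpha m^3 .
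$$

The additional error in $\delta_3^I$ is $O(N^{11/5})$, while $\alpha m^3$ is of order $N^{31/5}$. By (6) and (9),

$$
\kappa_1^\phi-\kappa_1^I=-\frac{\delta_1^\phi}{5\sqrt5},\qquad 
\kappa_2^I=\frac{2\delta_2^I}{125}+O(N),\qquad 
\kappa_3^I=-\frac{6\delta_3^I}{(5\sqrt5)^3}+O(N+|\delta_2^I|).
$$

This proves (4). Substituting (2) and (4) into (3) gives

$$
C(N)^2\to\frac29\Big(-\frac{16}{225}\frac{\gamma_2^{11}}{\gamma_1^2}\Big)\frac{81}{32}\frac{\gamma_1^5}{\gamma_2^{10}}=-\frac{\gamma_1^3\gamma_2}{25},\qquad 
\widetilde C(N)^2\to-\frac{50\gamma_2}{\gamma_1^2}\cdot\frac{4\gamma_1^5}{5000}=-\frac{\gamma_1^3\gamma_2}{25}. \qquad ∎
$$

The normalization in (4) can be checked by hand on the thinnest cylinder, $N=3$. There the two eigenvalues solve $\Lambda^2-(1+z)\Lambda-2z=0$, which gives $\kappa_1^\phi-\kappa_1^I=-3.342$. The asymptotic formula (4) gives $-3.339$.

Table 1 compares the theorem with the earlier lattice determinations.

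| Model | Method | $\lvert C\rvert$ |
|---|---|---|
| Ising cylinders [3] | extrapolation from $N\le8$ | $1.923(13)$ |
| Ising chains [4] | extrapolation from $N\le100$ | $1.9093$ and $1.9148$ |
| Hard hexagons | proved limit of both estimators (3) | $\sqrt{\gamma_1^3\gamma_2}/5$ |
| CFT [1] | Eq. (1) | $\sqrt{\gamma_1^3\gamma_2}/5=1.9113127\ldots$ |

*Table 1. Lattice determinations of the structure constant.*

The theorem concerns hard hexagons on odd cylinders. Its transfer to the Ising model rests on universality, which we do not prove. It also normalizes the field by the integrated 2-point correlation. References [3, 4] use instead the amplitude of the slowest exponential in that correlation, and we have not computed this off-diagonal amplitude.

In conclusion, two independent amplitude ratios at the Yang-Lee edge of the hard hexagon gas converge exactly to the values predicted by the $(A_4,A_1)$ minimal CFT. This includes the negative sign of $C^2$. For this model, the agreement between lattice and CFT structure constants is therefore a theorem.

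**References**

[1] J.L. Cardy, Phys. Rev. Lett. **54**, 1354 (1985).

[2] C.N. Yang and T.D. Lee, Phys. Rev. **87**, 404 and 410 (1952).

[3] T. Wydro and J.F. McCabe, arXiv:0803.2953.

[4] E. Arguello Cruz and G. Tarnopolsky, arXiv:2606.19732, Sec. 4.

[5] Al.B. Zamolodchikov, Nucl. Phys. **B342**, 695 (1990).

[6] Z. Bajnok and R.A. Janik, arXiv:2209.10393.

[7] R. Tateo, arXiv:2612.17556.

[8] *The mass gap from the nonlinear thermodynamic Bethe ansatz*, arXiv:2612.48427.

[9] Vl.S. Dotsenko and V.A. Fateev, Nucl. Phys. **B251**, 691 (1985).

[10] R.J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, London, 1982), Ch. 14.

[11] M. Assis, J.L. Jacobsen, I. Jensen, J.-M. Maillard and B.M. McCoy, arXiv:1306.6389.

[12] S.-N. Lai and M.E. Fisher, J. Chem. Phys. **103**, 8144 (1995); Y. Park and M.E. Fisher, Phys. Rev. **E60**, 6323 (1999).

[13] Z. Bajnok, O. el Deeb and P.A. Pearce, arXiv:1412.8494. See Sec. 2 for the weights and the functional relation at $\lambda=3\pi/5$.

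[14] R.J. Baxter and P.A. Pearce, J. Phys. **A15**, 897 (1982).

[15] R.J. Baxter, S.B. Kelland and F.Y. Wu, J. Phys. **A9**, 397 (1976); V. Pasquier, J. Phys. **A20**, L1229 (1987).

[16] K. Ryan, arXiv:2608.21306.

[17] C.N. Yang and C.P. Yang, Phys. Rev. **150**, 321 (1966), and J. Math. Phys. **10**, 1115 (1969).

[18] V.E. Korepin, Comm. Math. Phys. **86**, 391 (1982).

[19] P. Dorey and R. Tateo, Nucl. Phys. **B563**, 573 (1999), arXiv:hep-th/9906219, Sec. 2.

[20] A. Avila, Comm. Math. Phys. **249**, 305 (2004).
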